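# Hochschild cohomology of the simple quotients of $U_q^+(\mathfrak g)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Launois and Oppong computed $HH^1$ for a family of simple quotients of $U_q^+(G_2)$. We compute $HH^1$ for every simple quotient of every quantum nilpotent algebra. For every simple Lie algebra $\mathfrak g$ and every $q\in\mathbb C^\times$ that is not a root of unity, we show that the Hochschild cohomology of each simple quotient of $U_q^+(\mathfrak g)$ is, in all degrees, the cohomology of a symplectic leaf.

## 1. Results

### Earlier work

Launois and Oppong [LO] studied the "quantum second Weyl algebras"
$$A_{\alpha,\beta}=U_q^+(G_2)/(\Omega_1-\alpha,\Omega_2-\beta),\qquad(\alpha,\beta)\ne(0,0).$$
They proved that $HH^1$ vanishes if $\alpha\beta\neq0$ and is one-dimensional otherwise. They later treated type $B_2$ [LO2].

Launois, Lopes and Oppong [LLO] computed $HH^1$ of $U_q^+(\mathfrak g)$ itself, and of uniparameter quantum nilpotent algebras under a hypothesis on the centre. They announced there that certain primitive quotients have only inner derivations. Calculations in all degrees are known for quantum tori and for quantum generalized Weyl algebras [SSV]. Theorem B below is a quantum counterpart of Soergel's theorem on primitive quotients of $U(\mathfrak g)$ [So].

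The recent preprint [LL] on sink-recurrent cluster varieties also draws on the Hochschild theory of quantum algebras. I have not been able to compare its statements with those below, and it may overlap with Theorem B where such a quantum cluster structure is known. Our theorems cover all strata and assume no cluster structure.

### Setting

Let $K$ be algebraically closed, and let $H$ be a torus with character lattice $\Gamma$. A *quantum nilpotent algebra* is a $\Gamma$-graded iterated Ore extension
$$R=K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
with homogeneous $x_j$ and locally nilpotent $\delta_j$. Writing $R_j$ for the $j$-th stage, one requires some $h_j\in H$ to act as $\sigma_j$ on $R_{j-1}$ and to scale $x_j$ by a non-root of unity. Put $\delta_1=0$.

Graded primes $J$ of $R$ are completely prime. Inverting a suitable homogeneous normal element of $R/J$ gives a graded-simple algebra $S_J$ ([GL], reproved below).

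By stratification theory [BG, Part II], the centre of $S_J$ is the group algebra of its lattice of degrees $L\subset\Gamma$. Put $\ell(J)=\operatorname{rank}L$. The primitive ideals $P$ whose largest graded subideal is $J$ form one $H$-orbit and correspond to the maximal ideals $\mathfrak m$ of this centre. Set
$$A_P=S_J/\mathfrak mS_J .$$
This is a simple localization of $R/P$ at a normal element. **If $P$ is maximal, then $A_P=R/P$.**

Put $J_j=J\cap R_j$ and
$$r(J)=\#\{j:\ J_j=J_{j-1}R_j\text{ and }\delta_j(R_{j-1})\subset J_{j-1}\}.$$

**Theorem A.** *Suppose that $\operatorname{char}K=0$, or more generally that $\Gamma/L$ has no element of order $\operatorname{char}K$. Then*
$$\dim HH^1(A_P)=r(J)-\ell(J).$$

The graded primes $I_{w_0}(v)$ of $U_q^+(\mathfrak g)$ are indexed by the Weyl group, with $I_{w_0}(1)=0$ (see [LY]).

**Corollary.** *Let $\operatorname{char}K=0$, $R=U_q^+(\mathfrak g)$, $J=I_{w_0}(v)$ and $w=w_0v^{-1}$. Then*
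$$\dim HH^1(A_P)=|\operatorname{supp}w|-\dim\ker(1+w).$$
*For $J=0$ this is $\lfloor n/2\rfloor$ in type $A_n$, $1$ in type $D_{2n+1}$, $2$ in type $E_6$, and $0$ otherwise.*

**Theorem B.** *Let $K=\mathbb C$ and let $q$ be any non-root of unity. Let $R$ be $U_q^+(\mathfrak g)$ or one of its quantum Schubert cell subalgebras $U_q^+[w]$. Let $X_J$ be a generic symplectic leaf of the classical limit of $R/J$, constructed in §4, and let $n=\dim X_J$. Then for all $i$ there are vector space isomorphisms*
$$HH^i(A_P)\cong HH_{n-i}(A_P)\cong H^i(X_J,\mathbb C).$$

**Theorem C.** *Over $\mathbb C$,*
$$\sum_i\dim HH^i(A_{\alpha,\beta})\,t^i=\begin{cases}1+t^2+4t^4&\text{if }\alpha\beta\ne0,\\ 1+t+t^2+t^3+2t^4&\text{if exactly one of }\alpha,\beta\text{ is }0.\end{cases}$$

The dimensions found in [LO] are the coefficients of $t$.

The method is a noncommutative form of Deodhar's recursion [De]. It is combined with open covers in the spirit of Muller [Mu] and Lam–Speyer [LS].

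## 2. The structure of one Ore extension

In this section $K$ may be any infinite field. Write $A_a=A[a^{-1}]$.

A *heart* of a graded noetherian domain is a graded-simple localization at a nonzero homogeneous normal element. It inverts all such elements, so it is unique.

A *cover* of a noetherian domain $A$ is a pair of nonzero elements $a,c$ that commute up to an invertible scalar, whose powers form Ore sets, and such that $a^nA+c^nA=A$ for all $n$. The last condition gives an exact sequence
$$0\to A\to A_a\oplus A_c\to A_{ac}\to0.\tag{1}$$

Call a graded-simple noetherian domain $S$ *admissible* if successively inverting finitely many homogeneous elements produces a quantum torus $T$ with homogeneous generators and $Z(T)_0=K$.

**Conductor principle.** Let $S$ be a graded-simple noetherian domain and $\tau$ a graded automorphism. Let $f$ be a homogeneous element of a graded overring inside $\operatorname{Frac}S$. If $fb-\tau(b)f\in S$ for all $b\in S$, then $f\in S$. Indeed, $\{b\in S:bf\in S\}$ is a nonzero graded two-sided ideal.

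For admissible $S$, it follows that $Z(S)=Z(T)$ and that $HH^1(S)\to HH^1(T)$ is injective. By [OP], $HH^1(T)$ is $Z(T)$ tensored with the space of diagonal derivations. Write $\mathfrak h(S)=HH^1(S)_0$.

**Lemma 1.** *Let $S$ be admissible and $S'=S[z^{\pm1};h]$. Here $h\in H$, and $z$ is homogeneous with $h(z)=pz$ for a non-root of unity $p$. Then $S'$ is admissible and $\mathfrak h(S')=\mathfrak h(S)\oplus Kz\partial_z$.*

*Proof.* The map $f\mapsto z^{-1}h(f)z$ multiplies $Tz^i$ by $p^i$. It preserves the graded ideals of $S'$, so these are homogeneous in $z$ and hence trivial. It fixes central elements of degree zero, so these lie in $Z(T)_0=K$.

Since $\mathfrak h(S')$ embeds in the space of diagonal derivations, each class has a representative $D$ preserving the $z$-degree. The restriction $D|_S$ has degree zero, so it commutes with $h$. Applying $D$ to $zb=h(b)z$ gives $D(z)z^{-1}\in Z(S)_0=K$. Conversely, any degree-zero derivation of $S$ and any scalar define such a $D$. The inner ones are the $\operatorname{ad}f$ with $f\in S_0$, and they kill $z$. ∎

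In the quantum torus with relation $sY=pYs$, let $\mathcal W_p$ be the subalgebra generated by $s$, $Y^{\pm1}$ and $x=s^{-1}(1+Y)$. It is the localization at $Y=sx-1$ of the quantum Weyl algebra with relation $sx-pxs=1-p$.

**Proposition 2.** *Let $B$ be a graded noetherian domain with admissible heart $B'=B_a$. Let $E=B[x;\sigma,\delta]$ be graded, with $\delta$ locally nilpotent. Suppose that $\sigma=h|_B$ and $h(x)=px$, where $h\in H$ and $p$ is not a root of unity.*

*Then $\delta(b)=db-\sigma(b)d$ for some $d\in B'$ of the same degree as $x$. Put $z=x-d$.*

1. *The only nonzero graded prime of $E$ meeting $B$ in $0$ is the kernel of $x\mapsto d$. The quotient $B[d]$ has heart $B'$.*
2. *If $\delta=0$, then $E$ has heart $B'[x^{\pm1};\sigma]$.*
3. *If $\delta\neq0$, then $E$ has an admissible heart $S$ with a homogeneous cover $(a,c)$, and*
$$S_a=B'[z^{\pm1};\sigma],\qquad S_c=C\otimes\mathcal W_p,\qquad S_{ac}=C[s^{\pm1};\sigma^{-1}][z^{\pm1};\sigma].$$
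*Here $C$ is the heart of $B/\mathfrak p$ for a graded prime $\mathfrak p$, and $s=d^{-1}$, $Y=sz$. The tensor product is twisted by $xb=\sigma(b)x$ and $sb=\sigma^{-1}(b)s$ for $b\in C$.*

*Proof.* **The element $d$.** Extend $\delta$ to the torus of $B'$ and split it into components $t^\alpha\mapsto\phi(\alpha)t^\mu t^\alpha$. Define a character $\chi$ by $\sigma(t^\alpha)t^\mu=\chi(\alpha)t^\mu t^\alpha$. Then
$$\phi(\alpha+\beta)=\phi(\alpha)+\chi(\alpha)\phi(\beta).$$
Also $\chi(\mu)=p$, because $t^\mu$ has the degree of $x$. Expanding $\phi(\alpha+\mu)$ in both orders gives $(1-p)\phi(\alpha)=(1-\chi(\alpha))\phi(\mu)$, so each component is inner. This gives $d$, which lies in $B'$ by the conductor principle.

Thus $E_a=B'[z;\sigma]$. By Lemma 1 its graded primes are $0$ and $(z)$. This proves the first assertion of part 1.

If $\delta=0$, take $d=0$; the remaining assertions are then immediate. Assume $\delta\ne0$. Since $\delta(d^i)=(1-p^i)d^{i+1}$, no power of $\delta$ kills $d$. Let $\sigma(a)=\lambda a$, and let $m$ be maximal with $\delta^m(a)\ne0$. Then $m\geq1$, since otherwise $\delta$ would be locally nilpotent on $B'$.

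**A normal element.** By Cauchon [Ca], there is an isomorphism $\theta:B[x^{\pm1};\sigma]\to E_x$ fixing $x$, with
$$\theta(b)=\sum_{i\ge0}\frac{\delta^i\sigma^{-i}(b)}{(1-p)\cdots(1-p^i)}\,x^{-i}.$$
As in [GL], put $y=\theta(a)x^m\in E$. It is normal in $E_x$ and commutes with $x$ up to a scalar. Its constant term is nonzero, so right multiplication by $y$ is injective on $E/Ex\cong B$.

Suppose $yey^{-1}=fx^{-n}$ with $e,f\in E$ and $n>0$. Then $fy\in Ex$, so $f\in Ex$ and $n$ can be lowered. Hence $yE\subset Ey$. The symmetric argument shows that $y$ is normal in $E$.

Therefore $y$ is a unit of the graded-simple ring $B'[z^{\pm1};\sigma]$. Units there have a single term, so $y=az^m$. Since $zd=pdz$,
$$z^n=\sum_i(-1)^ip^{i(i-1)/2}\binom ni_p d^ix^{n-i}.\tag2$$
Comparing coefficients of $x^{m-1}$ in $y$ gives $\delta(a)=\lambda(p^m-1)ad$, that is, $da=\lambda p^mad$. So $a$ is normal in $B[d]$, which finishes part 1. Moreover
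$$\delta(a^nd^i)=\lambda^n(p^{mn}-p^i)\,a^nd^{i+1}.\tag3$$
Hence $a^nd^i\in B$ for $0\le i\le mn$. Put $c=ad^m\in B$, so that $\delta(c)=0$, and put $S=E_y$.

**The cover.** Suppose $b\in B$ and $\delta^{e+1}(b)=0$. Iterating $db=\sigma(b)d+\delta(b)$ gives, for large $n$,
$$c^nb\in\sum_{i\le e}Ba^nd^{mn-i}\subset Bc.$$
The same holds on the other side, so the powers of $c$ are Ore in $B$.

Both $a$ and $c$ are $\sigma$-eigenvectors and commute with $y$ up to scalars. Their powers are therefore Ore in $E$ and in $S$. By (2), $y^{2n}\in a^nE+c^nE$: treat the terms $i\le mn$ and $i> mn$ separately. So $(a,c)$ is a cover of $S$.

Clearly $S_a=B'[z^{\pm1};\sigma]$. A nonzero graded ideal of $S$ thus contains some $a^n$. By (3) it contains $c^n$, so it equals $S$. Hence $S$ is an admissible heart.

**The second chart.** The ring $B_c$ contains $s=d^{-1}=c^{-1}ad^{m-1}$, and $\delta$ is locally nilpotent on it. Let $C=\ker(\delta|_{B_c})$. For $b\in C$,
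$$bs=s\sigma(b),\qquad \delta(bs^i)=(1-p^{-i})\sigma(b)s^{i-1}.$$
Induction on the order of nilpotence gives $B_c=\bigoplus_{i\geq0} Cs^i=C[s;\sigma^{-1}]$. Also $sx=1+Y$, and $y$ is a scalar multiple of $cY^m$. This gives the stated forms of $S_c$ and $S_{ac}$.

Finally, $C$ is graded-simple because $C[s^{\pm1};\sigma^{-1}]=B'_c$ is. Let $\pi:B_c\to C$ be reduction modulo $s$, and let $\mathfrak p=B\cap\ker\pi$. Then $C=\pi(B)[c^{-1}]$. Both $\sigma$ and conjugation $\tau$ by $a$ preserve $B$ and commute with $\pi$. On $C$, conjugation by $c$ is $\tau\sigma^m$. So $c$ is normal in $\pi(B)=B/\mathfrak p$. ∎

For a graded prime $J$ of $R$, each $J_{j-1}$ is $\delta_j$-stable. Applying the proposition to $B=R_{j-1}/J_{j-1}$ shows inductively that every $R_j/J_j$ has an admissible heart. Part 2 applies exactly $r(J)$ times.

## 3. Derivations

*Proof of Theorem A.* We first show that $\dim\mathfrak h(S_J)=r(J)$. In part 1 of Proposition 2 the heart is unchanged. In part 2, $\dim\mathfrak h$ increases by one, by Lemma 1. It remains to show that $\dim\mathfrak h(S)=\dim\mathfrak h(B')$ in part 3.

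By Lemma 1,
$$\mathfrak h(S_{ac})=\mathfrak h(C)\oplus Ks\partial_s\oplus Kz\partial_z.$$
Since $x=z+s^{-1}$, the image of $\mathfrak h(S_c)$ contains the hyperplane $\mathfrak h(C)\oplus K(z\partial_z-s\partial_s)$.

The image does not contain $z\partial_z$. To see this, give $C,s,z$ the auxiliary degrees $0,1,-1$. If $z\partial_z+\operatorname{ad}f$ preserves $S_c$, we may take $f$ of auxiliary degree zero. Then $f\in C[Y^{\pm1}]\subset S_c$, so $z\partial_z(x)=s^{-1}Y$ lies in $S_c$. This is false, since the degree $-1$ part of $S_c$ is $s^{-1}(1+Y)C[Y^{\pm1}]$.

Suppose that degree-zero derivations of $S_a$ and $S_c$ differ on $S_{ac}$ by $\operatorname{ad}f$. By (1), write $f=f_a+f_c$. After correction by $\operatorname{ad}f_a$ and $\operatorname{ad}f_c$, the derivations agree and so preserve $S_a\cap S_c=S$.

Thus $\mathfrak h(S)$ is the preimage of the above hyperplane in $\mathfrak h(S_a)=\mathfrak h(B')\oplus Kz\partial_z$. It has codimension one, as required.

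Now $A_P$ is graded by $\Gamma/L$, and each map $(S_J)_\gamma\to(A_P)_{\gamma+L}$ is bijective. Every derivation of $A_P$ is a finite sum of homogeneous ones. A derivation of degree $\gamma+L$ lifts uniquely to a derivation of $S_J$ of degree $\gamma$ that kills the centre. It is inner exactly when its lift is.

Since $HH^1(S_J)\subset HH^1(T)$ vanishes in degrees outside $L$,
$$HH^1(A_P)=\ker\bigl(\mathfrak h(S_J)\to\operatorname{Hom}(L,K)\bigr).$$
Under our hypothesis, the grading derivations $\operatorname{Hom}(\Gamma,K)$ already map onto $\operatorname{Hom}(L,K)$. ∎

Some hypothesis on the characteristic is needed. For $G_2$ and $J=0$ one has $L=2\Gamma$, and in characteristic $2$ the kernel has dimension $2$.

*Proof of the Corollary.* We use two facts from [LY], transported from $U^-$ to $U^+$. The map $v\mapsto I_u(v)$ is an order isomorphism from the Bruhat interval $[1,u]$ onto the graded primes of $U_q^+[u]$. For a simple reflection $s$ with $us>u$,
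$$I_{us}(v)\cap U_q^+[u]=I_u(\min(v,vs)).$$

Present $R$ using a reduced word for $w$ followed by one for $v$. Then $J\cap U_q^+[w]=0$. At each later step, $J_j$ strictly contains another prime with the same contraction, so part 1 of Proposition 2 applies. Hence $S_J$ is the heart of $U_q^+[w]$. For that algebra $r(0)=|\operatorname{supp}w|$ [GY] and $\ell(0)=\dim\ker(1+w)$ [Ya]. ∎

## 4. A family joining $q$ to $1$

Let $k$ be $\mathbb C[\mathbf q^{\pm1}]$ with $\mathbf q-\eta$ inverted for every root of unity $\eta\ne1$. Put $F=\mathbb C(\mathbf q)$ and $\hbar=\mathbf q-1$. The ring $k$ is a principal ideal domain, and $(\mathbf q^i-1)/\hbar$ is a unit for $i\neq0$. Its closed points $\xi$ are $1$ and the non-roots of unity. We write $M(\xi)$ for the fibre of a $k$-module $M$.

Let $\mathbf f$ be Lusztig's divided-power form over $k$, with generators $\theta_i$, and let $\mathbf R$ be its graded dual algebra. The dual PBW basis [Ki, §4; GY2] presents $\mathbf R$ as an iterated Ore extension over $k$ with the following properties:

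- Each $h_j$ acts by integer powers of $\mathbf q$, and $\delta_j(\mathbf R_{j-1})\subset\hbar\mathbf R_{j-1}$.
- The fibre $\mathbf R(q)$ is $U_q^+(\mathfrak g)$. The fibre $\mathbf R(1)$ is the Poisson algebra of functions on the maximal unipotent group.

Every $U_q^+[w]$ is some $\mathbf R_j(q)$ for a suitable reduced word. For a graded prime $J$ of $\mathbf R_j\otimes F$, write $\mathbf R_j/J$ for the image of $\mathbf R_j$ in the quotient. Its graded pieces are finite free $k$-modules.

**Lemma 3.** *All fibres of $\mathbf R_j/J$ are domains.*

*Proof.* First let $j=N$. For a reduced word $(i_1,\dots,i_l)$ of $w$, let $\mathbf f_w$ be the $k$-span of the products $\theta_{i_1}^{(e_1)}\cdots\theta_{i_l}^{(e_l)}$. Over $F$, it is spanned by the canonical basis elements indexed by the Demazure crystal [Ka, §3.2].

The same holds over $k$, by induction on $l$ and descending induction on $\varepsilon_i$. Indeed, if $\varepsilon_i(b)=0$, then $\theta_i^{(e)}G(b)$ is $G(\tilde f_i^eb)$ plus an integral combination of basis elements with $\varepsilon_i>e$. Thus $\mathbf f_w$ is a direct summand of $\mathbf f$.

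Feigin's homomorphism maps $\mathbf R$ to a quantum polynomial ring. Up to units, its coefficients are the pairings with the above products [Be]. So its kernel is $\mathbf f_w^\perp$, and it embeds every fibre of $\mathbf R/\mathbf f_w^\perp$ in a domain.

These kernels are distinct, because the Demazure modules of a regular highest weight are distinct. Since the graded primes are indexed by the Weyl group, there are no others.

For smaller $j$, use descending induction. Cauchon's map $\theta$ is defined over $k$. It is unitriangular for the order of $\delta$-nilpotence, so it is an isomorphism over $k$. Hence $(\mathbf R_{j-1}/I)[x_j^{\pm1};\sigma_j]$ is a localization of some $\mathbf R_j/J$. Its fibres are nonzero localizations of domains. ∎

Call a homogeneous element of $B=\mathbf R_j/J$ *unimodular* if it is nonzero in every fibre. Every nonzero homogeneous element of $B_F$ has a unimodular multiple. Lemma 3 gives Gauss's lemma: if $a$ is unimodular, $f\in B_F$, and $af$ or $fa$ lies in $B$, then $f\in B$.

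Choose a unimodular $a$ defining the heart of $B_F$. By Gauss's lemma, $a$ is normal in $B$, and the *integral heart* $\mathbf S_J=B_a$ is independent of this choice.

**Lemma 4.** *Proposition 2 holds over $k$ for integral hearts, and specializes at every $q\ne1$ to the construction of §2. The map $J\mapsto J(q)$ is a bijection on graded primes.*

*Proof.* Let $B=\mathbf R_{j-1}/I$ with $I$ stable under $\delta=\delta_j$. Only the case $\delta\neq0$ needs an argument. Equation (3) and $\delta(B)\subset\hbar B$ show that $a^nd^i\in B$ for $0\le i\le mn$. In particular, $d\in B'=B_a$.

Suppose that $d$ vanishes in $B'(\xi)$. By Lemma 3, $B[d](\xi)$ is a domain, and $B'(\xi)$ is its localization. So $d$ vanishes in $B[d](\xi)$. Nakayama's lemma, applied to $B[d]/B$ in the degree of $x$, gives $d\in B_F$. This contradicts local nilpotence of $\delta$.

Hence $c$ is unimodular. So is $y$, whose leading coefficient is $a$. The remaining steps divide only by units of $k$; to decompose $B_c$, use $\delta/\hbar$ in place of $\delta$. Since $C(\xi)\neq0$, the element $c$ stays unimodular in $B/\mathfrak p$. So $C$ is the integral heart of $B/\mathfrak p$. The data $a,d,m,c,y$ specialize at $q$ to those of §2.

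The construction also shows that $(\mathbf R_i/J_i)(q)$ embeds in $(\mathbf R_j/J)(q)$ for $i\le j$. At the first index where two graded primes differ, one contraction strictly contains the other. Their specializations therefore differ. Finally, the number of graded primes is the same over $F$ and at $q$, by the classification recalled in §3. ∎

Let $\mathbf T$ be the torus of $\mathbf S=\mathbf S_J$, and let $\zeta_1,\dots,\zeta_\ell$ be a basis of its central monomials. They and their inverses lie in $\mathbf S_F$ by the conductor principle. They lie in $\mathbf S$ because every map $\mathbf S(\xi)\to\mathbf T(\xi)$ is injective. Put
$$\mathbf A=\mathbf S/(\zeta_1-1,\dots,\zeta_\ell-1),\qquad X_J=\operatorname{Spec}\mathbf A(1).$$
Then $\mathbf A(q)\cong A_P$ for every primitive $P$ belonging to $J(q)$.

On graded $k[\zeta^{\pm1}]$-modules, setting $\zeta_i=1$ merely identifies the pieces whose degrees differ by $L$. This operation is therefore exact, and $\mathbf A$ is $k$-flat.

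**Models.** Consider a quantum torus with lattice $M=\mathbb Z^r\oplus\Lambda$ and relations $t^\alpha t^\beta=\mathbf q^{\langle\alpha,\beta\rangle}t^\beta t^\alpha$. Let $s_i=t^{e_i}$, where $e_i$ is the standard basis of $\mathbb Z^r$. Let $Y_i$ be a unit scalar multiple of $t^{b_i}$, where
$$b_i\in\Lambda,\qquad\langle b_i,\Lambda\rangle=0,\qquad \langle e_j,b_i\rangle\ne0\iff i=j .$$
The subalgebra generated by $t^\Lambda$, the $s_i$ and the $x_i=s_i^{-1}(1+Y_i)$ is called a *model*. It is free over the torus of $\Lambda$ on the products containing, for each $i$, either a power of $s_i$ or a power of $x_i$. It is *nondegenerate* if the form is.

The *glued* algebras form the smallest class that contains the nondegenerate models and contains $A$ whenever $A$ has a cover with $A_a,A_c,A_{ac}$ glued.

**Proposition 5.** *The algebra $\mathbf A$ is glued, and remains so over the residue fields and completed local rings of $k$. The variety $X_J$ is a symplectic leaf.*

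*Proof.* Apply Proposition 2 to the last variable, then to the hearts $B'$ and $C$ occurring in the charts, and so on. A homogeneous cover remains a cover after twisted tensoring with the factors already split off, because its elements commute with their generators up to units. The process ends with twisted tensor products of Laurent rings and algebras $\mathcal W_p$. These are models.

In the torus of each such model, the $\zeta_i$ are central units, hence unit multiples of monomials. By the conductor principle, their exponents form a basis of the radical of the form. The radical is saturated and lies in $\Lambda$.

By exactness, setting $\zeta_i=1$ therefore gives nondegenerate models, and turns every intermediate chart into a subring of a quantum torus. The same holds after the stated base changes, so the covers remain covers.

At $\mathbf q=1$, a model is étale over a product of a torus and copies of the surface $\{sx\neq1\}$. On its dense torus the bracket is log-canonical and nondegenerate. So the top power of the symplectic form there is a constant multiple of the logarithmic volume form. Since
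$$d\log s\wedge d\log Y=(ds\wedge dx)/Y,$$
this volume form extends without zeros or poles.

Thus $X_J$ is smooth, irreducible and symplectic. It is defined by a Poisson ideal and the nonvanishing of a Poisson-normal element. Hence it is a union of leaves, and so is a single leaf. ∎

## 5. Proof of Theorem B

For an Ore localization $A\to A'$ and an $A'$-bimodule, Hochschild homology and cohomology over $A$ and over $A'$ agree. So (1) gives Mayer–Vietoris sequences. We also use two standard facts:

- Inner automorphisms act trivially on $HH_*$.
- The $t$-degree zero part of the Hochschild complex of $D[t^{\pm1};\tau]$ is quasi-isomorphic to the cone of $1-\tau$ on the Hochschild complex of $D$.

### Step 1. The generic fibre

We prove that $\dim_FHH_i(\mathbf A_F)=\dim H^{n-i}(X_J)$.

Work over $O=\mathbb C[[\hbar]]$. Call an $O$-module $V$ *small* if $\hbar^eV$ is finitely generated for some $e$. Equivalently, $V$ is the direct sum of a finite free module and a module of bounded torsion. Small modules form a Serre class closed under $\otimes$ and $\operatorname{Tor}$.

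We claim that the modules $HH_i(\mathbf A_O/O)$ are small. By Mayer–Vietoris, it suffices to treat a nondegenerate model $\mathcal M$.

Let $\Lambda_0=\sum\mathbb Zb_i$, and let $\Lambda_1$ be its saturation. Nondegeneracy gives $\Lambda_1=\Lambda^\perp$. The algebra $\mathcal M$ is graded by $M/\Lambda_1$. In a nonzero degree, conjugation by some $t^f$ with $f\in\Lambda$ acts by $\mathbf q^e$ with $e\ne0$. So $\hbar$ kills the homology in all nonzero degrees.

For degree zero, note that $\mathcal M$ is an iterated skew Laurent extension of the $\mathbb Z^r$-graded algebra $\mathcal M_1$ generated by the $s_i$, the $x_i$ and $t^{\Lambda_1}$. So it suffices to treat $HH_*(\mathcal M_1)_0$. Twisting the product by a bicharacter does not change the degree-zero Hochschild complex. We may therefore assume that the $s_i$ commute.

Then $\mathcal M_1$ is a crossed product of $\mathcal M_0=\bigotimes_i\mathcal W_{p_i}$ by the finite group $\Lambda_1/\Lambda_0$. Thus $HH_*(\mathcal M_1)$ is the module of coinvariants of $HH_*(\mathcal M_0,\mathcal M_1)$. As an $\mathcal M_0$-bimodule, $\mathcal M_1$ is a finite sum of products $\bigotimes_i\mathcal W_{p_i}Y_i^{u_i}$ with $u_i\in\mathbb Q$. By Künneth, we are reduced to $HH_*(\mathcal W_p,\mathcal W_pY^u)_0$.

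Put $V=Y^uO[Y^{\pm1}]$ and $\rho(f)=sfs^{-1}$. The length-two Koszul resolution for the relation $sx-pxs=1-p$ gives, in degree zero, the complex
$$V\xrightarrow{\ v\mapsto((1-p\rho)v,\,(1-p\rho)v)\ }V^2\xrightarrow{\ (f,g)\mapsto(\rho^{-1}-1)((1+Y)(f-g))\ }V .$$
Here $(f,g)$ stands for the chain $xf\otimes s+gs\otimes x$. This complex splits into two two-term complexes, with differentials $1-p\rho$ and $(\rho^{-1}-1)\circ(1+Y)$.

The operators $1-p\rho$ and $\rho^{-1}-1$ are diagonal. For each, all entries but at most one are unit multiples of $\hbar$. Multiplication by $1+Y$ is injective with cokernel $O$. The homology is therefore small, proving the claim.

Small modules are derived $\hbar$-complete. Since the Hochschild complex of $\mathbf A_O$ is flat, it is quasi-isomorphic to its $\hbar$-adic completion. The latter is the completed Hochschild complex of a formal quantization of $X_J$.

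For a formal quantization of a smooth affine symplectic variety $X$ of dimension $n$, the $i$-th completed Hochschild homology with $\hbar$ inverted is $H^{n-i}(X,\mathbb C((\hbar)))$. This is the algebraic Nest–Tsygan theorem [DE, §2, with trivial group]. Step 1 follows.

### Step 2. No jump at any non-root of unity

Now let $O=\mathbb C[[\mathbf q-q]]$. Here $\mathbf q^e-1$ is a unit for every $e\ne0$, and units have roots of all orders. We prove that each $HH_i(\mathbf A_O/O)$ is free. By flatness, this gives
$$\dim HH_i(A_P)=\dim_FHH_i(\mathbf A_F).$$

Nonconnective algebraic $K$-theory $\mathsf K$ and $HH(-/O)$ are localizing invariants of $O$-linear stable categories. The Dennis trace is multiplicative [BGT]. It therefore induces a natural transformation of localizing invariants
$$\Phi(A):=\mathsf K(A)\otimes_{\mathsf K(O)}O\longrightarrow HH(A/O),$$
where tensor products are derived. Call $A$ *good* if this map is an equivalence.

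The ring spectrum $\mathsf K(O)$ is connective with $\pi_0=\mathbb Z$, so its map to the discrete ring $O$ factors through $\mathbb Z$. Hence $\Phi(A)$ is obtained by extension of scalars from a complex of $\mathbb Q$-vector spaces. Its homology is thus free over $O$. It suffices to show that glued algebras are good.

*Tori.* For a regular noetherian ring $D$, the assembly map identifies $\mathsf K(D[t^{\pm1};\tau])$ with the cofibre of $1-\tau$ on $\mathsf K(D)$. This is the twisted Bass–Heller–Swan theorem [LSt]. For $HH$, the same assembly map is an equivalence onto the $t$-degree zero part.

By induction, for any quantum torus $T$, the complex $\Phi(T)$ maps by an equivalence to the lattice-degree zero part of $HH(T/O)$. If $T$ is nondegenerate, inner automorphisms show that every other degree is killed by a unit $\mathbf q^e-1$. So $T$ is good.

*Models.* Induct on $r$. Put $s=s_r$, $x=x_r$ and $Y=Y_r$, with $sY=pYs$. The localization $\mathcal M_s$ is a nondegenerate model with smaller $r$.

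By the localization theorem [Ne], the kernel of $\operatorname{Perf}\mathcal M\to\operatorname{Perf}\mathcal M_s$ is generated by $\mathcal P=\mathcal M/s\mathcal M$. The complex $\operatorname{RHom}(\mathcal P,\mathcal P)$ is $\mathcal P\xrightarrow{\cdot s}\mathcal P$.

Let $\mathcal M'$ be generated by all the generators except $s$ and $x$. Then $Y$ is central in $\mathcal M'$. With $D=\mathcal M'/(1+Y)$,
$$\mathcal P=\bigoplus_{i\ge0}Dx^i,\qquad x^i\cdot s=(1-p^{-i})x^{i-1}.$$
Hence $\operatorname{RHom}(\mathcal P,\mathcal P)=D$, and the kernel is $\operatorname{Perf}D$.

Write $b_r=eb'$ with $b'$ primitive. Then $1+Y$ splits into $e$ pairwise comaximal factors linear in $t^{b'}$. So $D$ is a product of models on the nondegenerate lattice $b_r^\perp/\mathbb Zb'$, again with smaller $r$. Both $D$ and $\mathcal M_s$ are good, so $\mathcal M$ is good.

*Covers.* By (1), $A_a/A\cong A_{ac}/A_c$. Taking the elements killed on the left by $a$ gives $A/aA\cong A_c/aA_c$. These modules generate the kernels of
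$$\operatorname{Perf}A\to\operatorname{Perf}A_a\quad\text{and}\quad\operatorname{Perf}A_c\to\operatorname{Perf}A_{ac},$$
and have the same derived endomorphisms. So the kernels are equivalent, and every localizing invariant satisfies Mayer–Vietoris. Thus $A$ is good if $A_a$, $A_c$ and $A_{ac}$ are.

### Step 3. Duality

Work over $\mathbb C$ at $q$, and put $Q=\operatorname{Frac}A_P$. Every chart $A$ in the gluing of $A_P$ is simple with centre $\mathbb C$. We prove the following by induction on the gluing.

> There is a class $\omega\in HH_n(A)$, with nonzero image in $HH_n(Q)$, such that $\omega\cap-:HH^i(A)\to HH_{n-i}(A)$ is bijective for all $i$.

Suppose this holds for $A_a$, $A_c$ and $A_{ac}$. Then $HH_n(A_{ac})$ is one-dimensional, and the classes of $A_a$ and $A_c$ have nonzero images in it. After rescaling they agree, so they lift to a class in $HH_n(A)$. The five lemma finishes the inductive step.

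For a model $\mathcal M$, it suffices to show that $\mathcal M$ is Calabi–Yau of dimension $n$. Cap product with a fundamental class is then bijective for all coefficients [VdB, La]. Taking coefficients in $Q$ gives the required nonvanishing.

Choose a splitting $\Lambda=\Lambda_1\oplus\Lambda_2$. Let $\mathcal N$ be generated by the $s_i,x_i,Y_i^{\pm1}$ and $t^{\Lambda_2}$. It is a twisted tensor product of algebras $\mathcal W_{p_i}$ and Laurent rings. Its Koszul resolution shows that it is twisted Calabi–Yau of dimension $n$, with diagonal Nakayama automorphism.

The algebra $\mathcal M$ is a crossed product of $\mathcal N$ by $G=\Lambda_1/\Lambda_0$. Therefore
$$HH^*(\mathcal M,-)=HH^*(\mathcal N,-)^G.$$
In particular $\mathcal M$ is homologically smooth, its enveloping algebra being noetherian.

As in [DE, §2], $G$ freely permutes the summands of $HH^*(\mathcal N,\mathcal M\otimes\mathcal M)$ indexed by $G\times G$. Hence $HH^*(\mathcal M,\mathcal M\otimes\mathcal M)$ is concentrated in degree $n$ and is free of rank one on each side. It is thus $\mathcal M_\nu$ for an automorphism $\nu$.

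Quantum tori are Calabi–Yau, so localization shows that $\nu$ is conjugation by some $u\in Q^\times$. The conductor principle in the simple ring $\mathcal M$ gives $u^{\pm1}\in\mathcal M$. So $\nu$ is inner, and $\mathcal M$ is Calabi–Yau.

Steps 1–3 prove Theorem B. ∎

## 6. Type $G_2$: proof of Theorem C

In the notation of [LO], put $x_i=(1-\mathbf q^{-2})E_i$ for odd $i$ and $x_i=(1-\mathbf q^{-6})E_i$ for even $i$. After normalization, $\Omega_1$ and $\Omega_2$ specialize at $\mathbf q=1$ to
$$f_1=x_1x_3x_5-x_1x_4-x_2x_5+x_3^2,$$
$$f_2=x_2x_4x_6-x_2x_5^3-x_3^3x_6+3x_3^2x_5^2-3x_3x_4x_5+x_4^2 .$$

By [LO, §3], the hearts for $J=0,(\Omega_2),(\Omega_1)$ are obtained by inverting the surviving $\Omega_i$, which generate their centres. The leaves are therefore $X_{1,1}$, $X_{1,0}$ and $X_{0,1}$, where $X_{\alpha,\beta}=\{f_1=\alpha,\ f_2=\beta\}$.

Put
$$a=x_1x_3-x_2,\quad g=x_2x_4-x_3^3,\quad a'=x_3x_5-x_4,\quad g'=x_4x_6-x_5^3.$$
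Direct substitution gives:

- $x_4f_2\equiv-a'^3$ modulo $g$, and also modulo $g'$;
- $x_2^2f_2\equiv(x_3^2-x_2x_5)^3$ modulo $g$;
- $f_2\equiv f_1\,(x_5^2-x_3x_6)$ modulo $a'$.

Thus $g$ never vanishes on $X_{1,0}$, and $a'$ never vanishes on $X_{0,1}$. Define
$$V=\{ag\ne0\}\subset\mathbb C^4,\qquad \Sigma=\{uv=e^2-1,\ e\neq0\},$$
$$\Sigma'=\{x_3^2-x_2x_5=x_5^2-x_3x_6=1\}.$$
Solving for the variables that occur linearly decomposes each leaf along a smooth divisor $\{f=0\}$:

| Leaf | $f$ | $\{f\ne0\}$ | $\{f=0\}$ | Coordinate on $\mathbb A^1$ |
|---|---|---|---|---|
| $X_{1,0}$ | $a$ | $V$ | $\mathbb A^1\times\Sigma$, with $e=x_3=-g$ | $x_5$ |
| $X_{0,1}$ | $g'$ | $V$ | $\mathbb A^1\times\Sigma$, with $e=-a'$ and $x_3x_5=e^3-e$ | $x_2$ |
| $X_{1,1}$ | $a'$ | $X_{0,1}$ | $\mathbb A^1\times\Sigma'$ | $x_1$ |

**The symplectic class $\omega$ is nonzero on each divisor.** In each row, $f$ is the coefficient of a first or last variable in a Casimir. It is therefore Poisson-normal in the remaining variables, and its Hamiltonian field on the divisor points along $\mathbb A^1$. So $\omega$ restricts to the pullback of the reduced symplectic form of the surface.

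The relations of [LO] give
$$\{x_3,x_1\}=-x_1x_3-2x_2,\quad \{x_5,a'\}=-x_5a',\quad\{x_5,x_3\}=-x_3x_5-2x_4.$$
On the three surfaces these become $-3x_1x_3$, $-x_5a'$ and $-3x_3x_5$, respectively. Each reduced form is thus a nonzero multiple of the logarithmic area form on an open $(\mathbb C^\times)^2$, so it is not exact.

**The pieces.** We now use Gysin sequences, writing $P$ for the Poincaré polynomial. The surface $\Sigma$ is a two-dimensional torus together with two affine lines, and the degree-one residue map has rank one. The surface $\Sigma'$ is a torus together with four affine lines, and that map has rank two. Hence
$$P_\Sigma=1+t+2t^2,\qquad P_{\Sigma'}=1+3t^2.$$

The part $x_2\neq0$ of $V$ is $(\mathbb C^\times)^2\times\{uv\ne1\}$, with polynomial $(1+t)^2(1+t+t^2)$. The part $x_2=0$ is $\mathbb A^1\times(\mathbb C^\times)^2$. Its cohomology is generated by $d\log a$ and $d\log g$, so all residue maps are onto. Therefore
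$$P_V=(1+t)^2(1+t^2)=1+2t+2t^2+2t^3+t^4.$$

**The first two leaves.** Let $b$ be the unit $g$ or $a'$, respectively. The classes
$$d\log f,\qquad d\log f\wedge d\log b,\qquad d\log f\wedge\omega$$
have nonzero residues. The class $d\log b\wedge\omega$ has zero residue. It is nonzero in $H^3(V)$, because $\omega$ is a nondegenerate logarithmic form on a dense four-dimensional torus.

So $H^i(V)\to H^{i-1}(\Sigma)$ has rank one for $i=1,2,3$. This gives
$$P_{X_{1,0}}=P_{X_{0,1}}=1+t+t^2+t^3+2t^4.$$

**The last leaf.** The residue maps in degrees $1,2,3$ have ranks $1,0,1$, as shown by $d\log a'$, by $H^1(\Sigma')=0$, and by $d\log a'\wedge\omega$. Hence
$$P_{X_{1,1}}=1+t^2+4t^4.$$
Theorem B now gives Theorem C. ∎

## References

- [Be] A. Berenstein, *Group-like elements in quantum groups, and Feigin's conjecture*, arXiv:q-alg/9605016.
- [BG] K. Brown, K. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.
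- [BGT] A. Blumberg, D. Gepner, G. Tabuada, *Uniqueness of the multiplicative cyclotomic trace*, Adv. Math. 260 (2014).
- [Ca] G. Cauchon, *Effacement des dérivations et spectres premiers des algèbres quantiques*, J. Algebra 260 (2003).
- [De] V. Deodhar, *On some geometric aspects of Bruhat orderings I*, Invent. Math. 79 (1985).
- [DE] V. Dolgushev, P. Etingof, *Hochschild cohomology of quantized symplectic orbifolds and the Chen–Ruan cohomology*, arXiv:math/0410562.
- [GL] K. Goodearl, S. Launois, *Catenarity in quantum nilpotent algebras*, arXiv:2008.01423.
- [GY] K. Goodearl, M. Yakimov, *Quantum cluster algebra structures on quantum nilpotent algebras*, arXiv:1309.7869.
- [GY2] K. Goodearl, M. Yakimov, *Integral quantum cluster structures*, arXiv:2003.04434.
- [Ka] M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
- [Ki] Y. Kimura, *Quantum unipotent subgroup and dual canonical basis*, arXiv:1010.4242.
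- [La] T. Lambre, *Dualité de Van den Bergh et structure de Batalin–Vilkovisky sur les algèbres de Calabi–Yau*, J. Noncommut. Geom. 4 (2010).
- [LL] H. Liu, T. Liu, *Motivic mirror symmetry for sink-recurrent cluster varieties*, arXiv:2611.12863.
- [LLO] S. Launois, S. Lopes, I. Oppong, *Derivations and Hochschild cohomology of quantum nilpotent algebras*, arXiv:2505.06205.
- [LO] S. Launois, I. Oppong, *Derivations of a family of quantum second Weyl algebras*, arXiv:2204.12214.
- [LO2] S. Launois, I. Oppong, *Is $A_1$ of type $B_2$*, arXiv:2411.15946.
- [LS] T. Lam, D. Speyer, *Cohomology of cluster varieties I*, Algebra Number Theory 16 (2022).
- [LSt] W. Lück, W. Steimle, *A twisted Bass–Heller–Swan decomposition for the algebraic K-theory of additive categories*, Forum Math. 28 (2016).
- [LY] T. Lenagan, M. Yakimov, *Prime factors of quantum Schubert cell algebras and clusters for quantum Richardson varieties*, arXiv:1503.06297.
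- [Mu] G. Muller, *Locally acyclic cluster algebras*, Adv. Math. 233 (2013).
- [Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. ÉNS 25 (1992).
- [OP] J. Osborn, D. Passman, *Derivations of skew polynomial rings*, J. Algebra 176 (1995).
- [So] W. Soergel, *The Hochschild cohomology ring of regular maximal primitive quotients of enveloping algebras of semisimple Lie algebras*, Ann. Sci. ÉNS 29 (1996).
- [SSV] A. Solotar, M. Suárez-Alvarez, Q. Vivas, *Hochschild homology and cohomology of generalized Weyl algebras: the quantum case*, Ann. Inst. Fourier 63 (2013).
- [VdB] M. Van den Bergh, *A relation between Hochschild homology and cohomology for Gorenstein rings*, Proc. AMS 126 (1998); erratum, 130 (2002).
- [Ya] M. Yakimov, *On the spectra of quantum groups*, Mem. AMS 229 (2014).
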